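# Logic Programs with Functions: Finiteness under Size Constraints Is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reasoning over answer set programs with functions is decidable under suitable finiteness conditions, but these conditions are themselves undecidable. A classical remedy retains only two kinds of information about each function: which arguments determine finitely many values of others (finiteness constraints), and which arguments are larger than others (monotonicity constraints). Whether the finiteness of a recursive query can be decided from this information was left open by Sagiv and Vardi in 1989, already for finiteness constraints alone. We prove that it is decidable for arbitrary Horn programs and both kinds of constraints. In the setting of Sagiv and Vardi the problem is EXPTIME-complete. We also obtain tests for finitely ground programs and finitely recursive queries that are the strongest possible on the basis of such constraints.

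**Keywords:** answer set programming, decidability, finiteness constraints, size-change analysis

## 1 Introduction

Function symbols give Answer Set Programming (ASP) recursive data structures, at the price of undecidable reasoning. Decidability returns for finitely ground programs (Calimeri et al. 2008) and for finitely recursive queries over stratified disjunctive programs (Alviano et al. 2010). Both conditions say that a recursively defined set of atoms is finite. Neither is decidable, so a system cannot tell in general whether these results apply to its input.

One may therefore ask how much finiteness can be recognized. Ramakrishnan et al. (1987) made the question precise. They replaced functions by infinite relations, about which only *finiteness constraints* and *monotonicity constraints* are known. For instance, a head and a tail determine finitely many lists, and a list is larger than its tail. Built-in and external functions can be described in the same way. The *finiteness problem*, also called the safety problem, asks whether a query has finitely many answers whenever the constraints hold.

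For finiteness constraints alone, Sagiv and Vardi (1989) solved the case of monadic programs and left the general case open. Kifer (1998) decided a stronger property, superfiniteness. To our knowledge the problem itself has remained open.

The contributions of this paper are as follows.

- We prove that the finiteness problem is decidable for all Horn programs, under finiteness and monotonicity constraints together (Theorem 4.1). So is the inference of finiteness constraints for derived predicates.
- We prove that the problem is EXPTIME-complete when there are no strict monotonicity constraints (Theorem 5.1). This covers the question of Sagiv and Vardi.
- We derive decidable classes of finitely ground programs and finitely recursive queries that no test based on these constraints can enlarge. The first class contains programs whose groundings have no primitive recursive size bound.

Strict constraints cause the main difficulty. A loop may build ever larger values and still be harmless, because a smaller value limits its length. Its output may then limit another loop, and such dependencies can be nested and circular. We introduce a cost on derivations that disregards loops limited by values already known to be bounded. A finite game decides whether this cost is bounded. If it is not, we construct a counterexample one range of values at a time.

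## 2 Preliminaries

### 2.1 Programs and Constraints

A *Horn program* is a finite set of rules without function symbols, negation or disjunction. Predicates occurring in heads are IDB predicates, and the others are EDB predicates. Constants are natural numbers, and variables range over $\mathbb N$. A *database* assigns a possibly infinite relation over $\mathbb N$ to each EDB predicate.

A constraint on an EDB predicate $e$ has one of two forms.

- A *finiteness constraint* $e: I\leadsto j$ says that each choice of values for the positions in $I$ occurs with only finitely many values in position $j$. The set $I$ may be empty.
- A *monotonicity constraint* $e:i\ge j$ or $e:i>j$ says that every tuple satisfies $a_i\ge a_j$ or $a_i>a_j$, respectively. The second form is *strict*.

An IDB predicate $q$ is *finite* under a set of constraints if its relation in the least model is finite for every database satisfying them. With finiteness constraints alone, $\mathbb N$ is just an arbitrary countably infinite domain. In general, numbers stand for sizes of terms (see Section 6).

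**Example 2.1.** Consider the following program with functions.

```
p(X,0)       :- input(X).
p(X,s(s(Y))) :- p(s(X),Y).
p(Y,0)       :- p(0,Y).
```

The functor `s` is described by a binary relation with the constraints $\{1\}\leadsto2$ and $2>1$. The second rule cannot be repeated forever. A periodic sequence of rules that includes the third rule produces only bounded values. Nevertheless `p` is infinite on input `s(0)`. Hence it does not suffice to look for periodic counterexamples. □

### 2.2 Games, Splits and Homogeneous Sets

We use three known results.

**Theorem 2.2** (Büchi and Landweber 1969). *In a two-player game on a finite graph with an $\omega$-regular winning condition, one player has a finite-memory winning strategy, and the winner is computable.*

**Theorem 2.3** (Colcombet 2007; 2021). *For every finite semigroup $M$ one can construct a deterministic finite automaton over the alphabet $M$, with a* split value *in $\{1,\dots,|M|\}$ attached to each state, that has the following property. Give each position $0,\dots,n$ of a word $e_1\cdots e_n$ the value of the state reached there. Call two positions* equivalent *if they have the same value and no greater value occurs between them. Put $\sigma(s,t)=e_{s+1}\cdots e_t$. Then*
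$$\sigma(s,t)=\sigma(s,t)\,\sigma(s',t')$$
*whenever $s<t$, $s'<t'$, and all four positions are equivalent.*

**Theorem 2.4.** *For every $F:\mathbb N\to\mathbb N$ and every finite number of colours there is an $N$ such that each colouring of the three-element subsets of $\{1,\dots,N\}$ has a homogeneous set $i_1<\dots<i_m$ with $m\ge3$ and $m>F(i_3)$.*

The last statement is a form of the principle of Paris and Harrington (1977). If it failed, König's lemma would give a colouring of all triples of positive integers without such a set, contradicting the infinite Ramsey theorem.

## 3 Certificate Techniques

We fix a program, its constraints and a predicate $q$. By adding projections and padding, we may assume the following.

- All IDB predicates have the same arity $k$, and only the second argument of $q$, the *answer*, is of interest.
- Atoms contain only variables, and these are distinct in heads. Constants and repetitions are expressed by equalities in bodies.
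- The first argument of every IDB atom is a variable $\bot$, and every body contains $\bot=0$.

Let $c$ be the greatest constant in the program.

### 3.1 Derivation Trees

We extend every IDB atom by $\ell$ further arguments, called *slots*, which are specified in Section 3.2. The $k+\ell$ arguments form the *interface* of the atom. The original arguments and variables are called *proper*.

To form a *tile*, take a rule and give its head $\ell$ fresh slot variables. Assign numbers to all variables so that the equalities hold and the EDB atoms satisfy the monotonicity constraints. The tile retains the induced total preorder $\preceq$ and the values that are at most $c$. Variables with such values are *low*.

The head and each IDB body atom of a tile carry a *state*. It records the predicate, the restriction of the above data to the interface, and the finite control information of Section 3.2. These tiles form a finite, computable set $\Sigma_0$.

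A *system* is a finite set of tiles obtained from $\Sigma_0$ by adding annotations and possibly enlarging the sets of low variables. Low sets must be downward closed and recorded in the states. We write $w$ for the greatest number of variables in a tile.

A *tree* of a system is a finite derivation tree for $q$ made of tiles. The root has an initial state, and the head state of each child is the state of the corresponding body atom. The head variables of a child are replaced by the arguments of that atom, and all other variables are renamed apart. The preorders of the nodes extend to one total preorder on the tree, as one sees by inserting variables from the root downwards.

Each tile has two kinds of edges.

- There is a *free edge* $x\to y$ if $y\preceq x$ or $y$ is low.
- For each EDB atom and each of its constraints $I\leadsto j$ there is a *growth edge* $x\to y$. Here $y$ is argument $j$, and $x$ is a $\preceq$-greatest variable among $\bot$ and the arguments in $I$.

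If a path of free edges in a tree joins two variables of one node, then so does a single free edge of that node. Indeed, either the path descends throughout, or it reaches a low variable and stays low.

Each edge of a path belongs to a specified node. A *call* at a node $t$ is a maximal block of consecutive edges belonging to the subtree of $t$. Its *parts* are its edges at $t$ and the calls at children of $t$ that it contains. A *thread* is a sequence of calls, each a part of the preceding one.

The first and last vertices of a call lie in the interface of $t$, except possibly at the ends of the whole path. Every part but the first starts at a variable of $t$. Thus, on a path without repeated vertices, every call has at most $w+1$ parts.

### 3.2 Anchors and Slots

We first locate the arguments that change strictly along a branch. List the proper arguments of a node as $x_1\preceq\dots\preceq x_k$, and those of a child as $x'_1\preceq\dots\preceq x'_k$. Define partial maps
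$$D(i)=\max\{j:x'_j\preceq x_i\},\qquad U(i)=\min\{j:x'_j\succeq x_i\},$$
and mark an entry if its comparison is strict. Such pairs of maps form a finite semigroup under composition, where an entry is marked if either of its two steps is marked. A *falling anchor* of an element is a marked fixed point of $D$. A *rising anchor* is a marked fixed point of $U$.

Apply Theorem 2.3 along each branch. Any two products $e,f$ between nodes of one equivalence class satisfy $ef=e$ and $fe=f$, so they have the same anchors. Indeed, if $i$ is an anchor of $f$, then $fe=f$ shows that $e$ fixes $i$, and $ef=e$ shows that this entry is marked.

The *level* of a node $t$ consists of its split value and the least anchor of $\sigma(s,t)$, for any earlier equivalent node $s$. Anchors are ordered by index, with ties broken in a fixed way. If there is no such $s$ or no anchor, the level is *unanchored*. We order the levels linearly, refining the order of split values. At a node $t$ of anchored level, $z_t$ denotes the proper argument indexed by the anchor.

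Levels are computed by a finite control, which is part of the states. It stores the state of the automaton and, for each split value, the product since its last occurrence, provided no greater value has intervened. Initial states contain the initial control information.

A *series* is a set of nodes on one branch that have the same anchored level, with no higher level between them. A *chain* is a sequence $v_0\succeq v_1\succeq\cdots$ in which each two consecutive variables are proper variables of a common node.

**Lemma 3.1.**

*(a) Along a series, $z_t$ strictly decreases if the anchor is falling, and strictly increases if it is rising. These relations follow from comparisons inside nodes.*

*(b) For every $R$ there is a $b$ with the following property. A tree that has a chain of low variables with more than $b$ strict steps has a series of $R$ nodes at which $z_t$ is low.*

*Proof.* Part (a) holds because any two nodes $s,t$ of a series are equivalent, and the anchor of their level is an anchor of $\sigma(s,t)$.

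For (b), regard the chain as a path and remove its cycles, which contain no strict steps. Starting from the root call, repeatedly pass to a part with the most strict steps. Their number falls by a factor of at most $w+1$ each time. Hence, if the chain has enough strict steps, their number falls as often as we wish.

At each fall, a strict step is left behind either before or after the chosen part. Consider the side on which this happens more often, and discard the initial calls that contain that end of the path. The end vertices of the remaining calls on that side are low proper arguments $v_t$ along a branch. They form a monotone sequence with as many strict steps as we wish.

For any $r$, such a sequence, if it has enough strict steps, passes $r$ equivalent nodes pairwise separated by strict steps. Otherwise, a stretch with split values at most $h$ has at most $f(h)$ strict steps, where $f(0)=0$ and $f(h)=r(f(h-1)+2)$. By the pigeonhole principle we thus obtain $R+1$ such nodes at which $v_t$ has the same index $i$ and the sorted arguments have the same ties. Let $s$ be the first of them and $t$ any other. We write $x_j(t)$ for the $j$th sorted argument at $t$.

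Suppose the sequence decreases, and let $i'=D(i)$ in $\sigma(s,t)$. Following the $v_t$ shows that $i'\ge i$, and idempotency gives $D(i')=i'$. Moreover,
$$x_{i'}(t)\preceq x_i(s)\preceq x_{i'}(s),$$
and $x_{i'}(t)$ is low. If the entry at $i'$ were unmarked, these three variables would be tied. Since $s$ and $t$ have the same ties, $x_i(t)$ would then be tied with $x_i(s)$, a contradiction. So $i'$ is an anchor.

If the sequence increases, the dual argument gives an anchor $i'=U(i)\le i$, and $x_{i'}(t)\preceq x_i(t)$ is again low. In both cases the least anchor is low at $t$. All nodes of the class after $s$ on this branch have the same level, so the $R$ nodes $t$ form a series. □

Slots retain old values that bound the length of a series. We define them from the highest level downwards. The *outer arguments* for a level $\lambda$ are the proper arguments and the slots of higher levels. If $\lambda$ is anchored and has $K$ outer arguments, it owns the slots $(\lambda,1),\dots,(\lambda,K)$. Unanchored levels own none. We give the slots *ranks* $1,\dots,\ell$ in lexicographic order.

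At the root all slots have value $0$. At any other node $t$, of level $\lambda$, they are filled as follows.

1. Slots of higher levels keep the variables they hold at the parent.
2. Slots of lower levels are *reset* to $\bot$.
3. For a slot $(\lambda,j)$, let $y_j$ be the greater of $z_t$ and the $j$th smallest outer argument of $t$. Let $v$ be the content of the slot at the parent. The candidate is $v$ if the anchor is falling, and $\min(v,y_j)$ if it is rising. The slot receives the candidate if this lies between $z_t$ and $y_j$, inclusive. Otherwise the slot is *reset*, to $z_t$ in the falling case and to $y_j$ in the rising case.

The parent's tile determines these choices, and the state of $t$ records which slots were reset. At a node $t$ of level $\lambda$, slot $(\lambda,j)$ always lies between $z_t$ and $y_j$.

**Lemma 3.2.** *Let numbers be assigned to the variables of a tree in accordance with its preorders. Suppose a slot $\gamma$ is not reset on a stretch of a branch that contains $m$ nodes of its level. Then $\gamma$ has value at least $m-1$ at each of these nodes.*

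*Proof.* A node of higher level would reset $\gamma$, so the nodes form a series. If the anchor is falling, $\gamma$ is constant and at least the first $z_t$, which is at least $m-1$. If it is rising, $\gamma$ never increases and is finally at least the last $z_t$, which is at least $m-1$. □

### 3.3 The Cost of a Derivation

Each interface argument $x$ of a node has a *priority*. If $x$ is low, its priority is $2\ell+2$. Otherwise it is the greatest of the following numbers:

- $1$;
- $2\rho+1$, for each slot of rank $\rho$ that is reset at the node;
- $2\rho$, for each slot of rank $\rho$ that belongs to the level of the node and is $\preceq x$.

A *certificate* is a path from $\bot$ to the answer variable of the root. Both ends of each of its calls lie in the interface. A step of a thread, from a call $\kappa$ to a part $\kappa'$, has a *label* with two sides:

- The lower side has the priority of the first vertex of $\kappa'$. It is *flagged* if a growth edge of $\kappa$ precedes $\kappa'$.
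- The upper side has the priority of the last vertex of $\kappa'$. It is *flagged* if a growth edge of $\kappa$ follows $\kappa'$.

Both priorities are taken at the node of $\kappa'$. A finite sequence of labels is *bad* if, on one of the two sides, a flag occurs and the greatest priority is odd. A set of calls on one thread is *bad* if the label sequence between any two of them is bad.

**Definition 3.3** (Cost). The *cost* of a certificate is the least $n$ such that every call has at most $n$ parts and every bad set has at most $n$ calls. The cost of a tree is the least cost of a certificate, or $\infty$ if there is none.

Bounded cost does not bound the number of growth edges over all trees. It does so, however, on any fixed database.

**Lemma 3.4.** *If the trees of $\Sigma_0$ have bounded cost, then $q$ is finite.*

*Proof.* Let $n$ be the bound, and fix a database satisfying the constraints. There is a nondecreasing $g$ with $g(x)\ge x$ such that every tuple subject to a constraint $I\leadsto j$ satisfies $a_j\le g(\max(\{0\}\cup\{a_i:i\in I\}))$.

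A derivation of an answer greater than $c$ yields a tree with numerical values. Take a certificate of cost at most $n$, and let $f_1,\dots,f_N$ be its growth edges after the last low vertex. From that vertex up to the target of $f_i$, all values are at most $g^i(c)$. The answer is at most $g^N(c)$, so it suffices to bound $N$.

Let $\mu(i,j)$ be the deepest call containing $f_i$ and $f_j$. Colour a triple $i<j<h$ as follows:

- *equal*, if $\mu(i,j)=\mu(j,h)$;
- $(\mathit{lower},p)$, if $\mu(j,h)$ is the deeper call and $p$ is the greatest lower priority between the two;
- $(\mathit{upper},p)$, if $\mu(i,j)$ is the deeper call and $p$ is the greatest upper priority between the two.

Suppose $N$ exceeds a suitable bound, which does not depend on the derivation. Then Theorem 2.4 gives a homogeneous set $i_1<\dots<i_m$ with
$$m>n+3+g^{i_3}(c).$$
Put $\kappa_a=\mu(i_a,i_{a+1})$. If the colour is *equal*, the edges $f_{i_1},\dots,f_{i_{m-1}}$ lie in distinct parts of one call. This is impossible since $m-1>n$.

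Otherwise $\kappa_1,\dots,\kappa_{m-1}$ lie on one thread and delimit $m-2$ consecutive segments. Each segment has greatest priority $p$ on the side named by the colour. It also has a flag on that side: in the lower case $f_{i_a}$ lies in $\kappa_a$ before $\kappa_{a+1}$, and in the upper case $f_{i_{a+2}}$ lies in $\kappa_{a+1}$ after $\kappa_a$. If $p$ were odd, the $\kappa_a$ would form a bad set of size $m-1>n$. So $p$ is even.

In the segment between $\kappa_1$ and $\kappa_2$, the vertices that supply these priorities lie between $f_{i_1}$ and $f_{i_3}$. They are not low, and their values are at most $g^{i_3}(c)$. Hence $p=2\rho$ for a slot $\gamma$ of rank $\rho$. This slot is reset in none of the segments. Each segment contains a node of its level at which $\gamma$ is at most the vertex concerned. Lemma 3.2 now gives $m-3\le g^{i_3}(c)$, a contradiction. □

For a tree $T$, let $T^+$ be obtained by declaring low every variable that is reachable from $\bot$ with at most one growth edge. The new low set is downward closed in every node and contains the old one.

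**Lemma 3.5.** *If $T^+$ has cost $n$, then $T$ has cost at most $3n+w+1$.*

*Proof.* Let $\pi$ be a certificate of cost $n$ in $T^+$. Let $v$ be its last low vertex, and $\pi_1$ its suffix from $v$. Choose a path $\pi_0$ in $T$ from $\bot$ to $v$ with no repeated vertex and at most one growth edge. Then $\pi_0\pi_1$ is a certificate in $T$, and its calls have at most $n+w+1$ parts.

Cut a thread of $\pi_0\pi_1$ at the step that leaves behind the growth edge of $\pi_0$, and at the step that leaves behind the first edge of $\pi_1$, if these exist. Each of the at most three pieces is of one of the following kinds.

- Its calls contain the first edge of $\pi_1$. Then it has no lower flags, and its upper labels are those of a thread of $\pi$.
- Its calls lie in $\pi_1$ after the first edge. Then its labels are those of a thread of $\pi$.
- Its calls lie in $\pi_0$. Then it has no flags.

Here we use that the vertices after $v$ have the same priorities in $T$ and $T^+$. A bad set therefore has at most $n$ calls in each piece. □

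### 3.4 A Game for Bounded Cost

An infinite label sequence is *bad* if, on one of the two sides, flags occur infinitely often and the greatest priority occurring infinitely often is odd. Thus $uv^\omega$ is bad exactly when $v$ is bad.

Let $\mathcal A$ be a deterministic parity automaton for the sequences that are not bad. Its transitions have colours $0,\dots,d$, and it accepts when the greatest colour seen infinitely often is even.

The game of a system is played by Prover and Refuter. A *claim* $(x,y,\alpha)$ consists of two interface positions and a state of $\mathcal A$. A game position is a state of the system together with a set of claims. Informally, Prover asserts that for at least one claim there is a cheap path from $x$ to $y$.

Refuter first chooses an initial state. The only claim consists of $\bot$, the answer, and the initial state of $\mathcal A$. Each round then has two moves.

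1. Refuter chooses a tile whose head has the current state. For each claim $h=(x,y,\alpha)$ he chooses a set $C_h$ of variables that contains $x$, omits $y$, and is closed under the edges of the tile.
2. Prover chooses an IDB body atom and a set of *links*. A link leads from a current claim $h=(x,y,\alpha)$ to a claim $(x',y',\alpha')$ on that atom with $x'\in C_h$ and $y'\notin C_h$.

The label of a link has the priorities of $x'$ and $y'$ in the state of the atom. Its lower side is flagged unless $x\to x'$ is a free edge, and its upper side is flagged unless $y'\to y$ is a free edge. The state $\alpha'$ must be the successor of $\alpha$ under this label. The next position consists of the state of the atom and the targets of the links.

A player who cannot move loses. Prover wins an infinite play if no infinite sequence of consecutive links is bad. This condition is $\omega$-regular, so Theorem 2.2 applies.

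**Lemma 3.6.** *If Prover wins the game of a system, then its trees have bounded cost.*

*Proof.* Fix a finite-memory winning strategy and a tree. A *history at $t$* is a partial play that follows the strategy and runs through the tiles and children leading from the root to $t$.

Call a claim $h=(x,y,\alpha)$ at the end of such a history *realized* if the subtree of $t$ has a path from $x$ to $y$ with two properties:

- Its calls have at most $2w+1$ parts.
- Each thread starting at $t$ is matched by a sequence of links from $h$, in some continuation that follows the strategy. Matching means that the priorities agree and that every flag of the thread is present on the links.

We show, by induction from the leaves, that every history has a realized claim.

A *shortcut* for $h$ is a pair $(x',y')$ such that, after some legal move with the tile of $t$, the strategy links $h$ to a realized claim $(x',y',\alpha')$. Let $C_h$ consist of the variables reachable from $x$ by edges of $t$ and shortcuts for $h$.

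Suppose $y\notin C_h$ for every claim $h$. Then these sets form a legal move, to which the winning strategy has a reply. By induction one of the new claims is realized. Its link gives a shortcut leaving some $C_h$, a contradiction.

So some claim has a route from $x$ to $y$. Choose one with the fewest growth edges and shortcuts; there are at most $w$ of them. Since free edges are reflexive and transitive, we can place exactly one free edge before, between and after them. Now replace each shortcut by its realizing path. The result has at most $2w+1$ parts.

If a shortcut $(x',y')$ is preceded by a growth edge or another shortcut, then $x\to x'$ is not free, by minimality. So its link has the lower flag. The upper side is symmetric. Thus the claim is realized.

At the root we obtain a certificate. Suppose it has a bad set larger than the number of triples of a game position, a memory state and a claim. In the matching play, two of its calls have the same triple. Refuter can repeat the moves between them forever and produce a bad sequence of links. This contradicts the choice of strategy. □

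The slots were designed for the next lemma. It holds in every system, whatever the low sets are.

**Lemma 3.7.** *Suppose that in an infinite play the highest level $\lambda$ occurring infinitely often is anchored, and that $z_t$ is low at infinitely many nodes of level $\lambda$. Then Prover wins the play.*

*Proof.* We may ignore finitely many nodes. By Lemma 3.1(a), $z_t$ is then low at all nodes of level $\lambda$.

Let $\lambda$ own $K$ slots. Let $j^*$ be the least $j$ such that $y_j$ is low at only finitely many nodes of level $\lambda$, or $K+1$ if there is none. Since $y_1$ is tied with $z_t$, we have $j^*\ge2$. We may assume that $y_j$ is never low for $j\ge j^*$.

Each slot $(\lambda,j)$ with $j\ge j^*$ is now reset at most once. In the falling case, a reset makes it low, and it then stays between $z_t$ and $y_j$. In the rising case, after a reset neither it nor any later candidate is low, so the candidates stay above $z_t$.

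Let $\rho$ be the rank of $(\lambda,j^*-1)$. It follows that eventually all odd priorities are at most $2\rho+1$.

At infinitely many nodes of level $\lambda$, the variable $y_{j^*-1}$ is low. At such a node all slots of rank at most $\rho$ are low. An outer argument that is not low is at least $y_{j^*}$, and hence at least slot $(\lambda,j^*)$. Every remaining interface argument is itself a slot $(\lambda,j)$ with $j\ge j^*$. So every interface argument has priority at least $2\rho+2$ there.

Therefore, on both sides of any infinite sequence of links, the greatest priority occurring infinitely often is even. □

**Lemma 3.8.** *Suppose Refuter wins the game of a system. Then there is an $R$ such that, for every $n$, some tree has cost greater than $n$ and has no series of $R$ nodes at which $z_t$ is low.*

*Proof.* Fix a finite-memory winning strategy. Let $R$ exceed the number of pairs of a game position and a memory state.

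Given $n$, put $\beta=n|\mathcal A|+1$. The *score* of a run of $\mathcal A$ starts at $0$, and a transition of colour $p$ changes it by
$$\nu\ \longmapsto\ \beta^p\lfloor\nu/\beta^p\rfloor+\begin{cases}\beta^p&\text{if $p$ is odd,}\\0&\text{otherwise.}\end{cases}$$
This update is monotone in $\nu$. An infinite run with bounded scores is accepting. Indeed, if the greatest recurring colour $p$ were odd, $\lfloor\nu/\beta^p\rfloor$ would eventually never decrease and would increase infinitely often.

Let Prover attach scores to his claims, starting with $0$. After choosing a body atom, he computes for each possible new claim the least score obtainable through a legal link. If this score is below $\beta^{d+1}$, he keeps the claim, with one link attaining the score.

Prover wins every infinite play in which he acts in this way. So all such plays against Refuter's strategy are finite. Letting Prover try every body atom produces, by König's lemma, a finite tree $T$.

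Suppose $T$ has a series of $R$ nodes with low $z_t$. Two of them have the same game position and memory state. Prover can repeat his moves between them forever and win by Lemma 3.7, which is impossible.

Suppose next that $T$ has a certificate of cost at most $n$. Relabel its threads, setting flags by the rule for links. This only removes flags, because a path of free edges between variables of one node yields a free edge. So bad sets still have at most $n$ calls.

Run $\mathcal A$ on a relabelled thread from the root. An odd colour cannot occur more than $n|\mathcal A|$ times without a greater colour in between. Otherwise $n+1$ of these occurrences would end in the same state. The loops between them would be rejecting, and they would give a bad set of $n+1$ calls. Hence no digit of the score in base $\beta$ ever carries, and the score stays below $\beta^{d+1}$.

We now construct a thread whose calls are all held by Prover as claims, with scores no greater than those of the thread. The root call gives the initial claim. If a call is held as a claim $h$, it starts in $C_h$ and ends outside. No edge of the tile leaves $C_h$, so one of its parts is a call at a child that leaves $C_h$. This gives a legal link. By monotonicity of the update, Prover keeps its target at that child. The thread can thus be extended forever, contradicting the finiteness of $T$. □

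## 4 Decidability Result

Trees of large cost do not yet give a counterexample, because a single database must support infinitely many of them. Lemma 3.8 allows us to bound the low values while keeping the cost large. Lemma 3.5 allows us to enlarge the low set and repeat.

**Theorem 4.1.** *The predicate $q$ is finite if and only if Prover wins the game of $\Sigma_0$. Hence the finiteness problem for Horn programs under finiteness and monotonicity constraints is decidable.*

*Proof.* If Prover wins, then $q$ is finite by Lemmas 3.6 and 3.4. Suppose that Refuter wins. We construct numbers $b_0,b_1,\dots$ and systems $\Sigma_1,\Sigma_2,\dots$, all won by Refuter.

A tile of $\Sigma_j$ is a tile of $\Sigma_0$ with the following annotations, whose restrictions to interfaces are recorded in the states.

- There are downward closed sets $L_0\subseteq\dots\subseteq L_j$, where $L_0$ is the original low set and $L_j$ is the new one. For $i<j$, every growth edge from $L_i$ ends in $L_{i+1}$.
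- For each $i<j$ there is a map $h_i$ from the proper variables in $L_i$ to $\{0,\dots,b_i\}$ that preserves $\preceq$ and $\prec$.

Assume that Refuter wins the game of $\Sigma_j$. By Lemmas 3.8 and 3.1(b), there is a $b_j$ such that $\Sigma_j$ has trees $T$ of arbitrarily large cost whose low chains have at most $b_j$ strict steps. In such a tree, let $h_j(x)$ be the greatest number of strict steps in a chain starting at the low variable $x$. Let $L_{j+1}$ be the low set of $T^+$.

This turns $T^+$ into a tree of $\Sigma_{j+1}$. By Lemma 3.5 these trees have unbounded cost. By Lemma 3.6 and determinacy, Refuter wins the game of $\Sigma_{j+1}$.

For every $j\ge1$ we can therefore choose a tree $T_j$ of $\Sigma_j$ of cost greater than $1$. Its answer is not in $L_j$, since otherwise one free edge would be a certificate. Put $B_0=c$ and $B_i=B_{i-1}+1+b_i$. Assign numbers to the proper variables of $T_j$ as follows.

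- Variables in $L_0$ receive their recorded values.
- For $0<i<j$, a variable $x\in L_i\setminus L_{i-1}$ receives $B_{i-1}+1+h_i(x)$.
- The remaining variables receive values above $B_{j-1}$, in accordance with a total preorder of the tree.

This assignment respects the preorder on the proper variables of each node. Hence all equalities and monotonicity constraints hold. Let the database consist of the resulting EDB atoms of all the trees $T_j$.

Consider a constraint $I\leadsto m$, and fix values for the positions in $I$, all at most some $B_i$. In a tree $T_j$ with $j\ge i+2$, an atom with these values has a growth edge starting in $L_i$. Its argument $m$ is then in $L_{i+1}$ and has value at most $B_{i+1}$. The finitely many other trees contribute finitely many atoms. So the database satisfies all constraints.

Finally, $T_j$ derives an answer greater than $B_{j-1}\ge j-1$. Thus $q$ is not finite. Decidability follows from Theorem 2.2. □

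**Corollary 4.2.** *It is decidable whether a finiteness constraint $p:I\leadsto j$ on an IDB predicate holds in the least model over every database satisfying the given constraints.*

*Proof.* Add a fresh EDB predicate $e$ with the constraint $\emptyset\leadsto1$. Add a rule with a fresh head $q(X_j)$ whose body consists of $p(\bar X)$ and the atoms $e(X_i)$ for $i\in I$. The constraint on $p$ always holds exactly when $q$ is finite. □

## 5 Complexity Result

**Theorem 5.1.** *Without strict monotonicity constraints, the finiteness problem is EXPTIME-complete. The same holds for finiteness constraints alone.*

*Proof.* Use a single unanchored level and no slots. There are then no series, and Lemmas 3.4–3.8 remain valid. The proof of Theorem 4.1 used Lemma 3.1(b) only to obtain the maps $h_i$. We now omit these maps and use $h_i=0$ and $b_i=0$ in the final assignment. That assignment still preserves $\preceq$ and the values in $L_0$, which is all that the equalities and non-strict constraints require. So the simplified game characterizes finiteness.

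There are exponentially many tiles, and $\mathcal A$ has constant size. Hence there are $O(k^2)$ claims, and exponentially many game positions and moves. A nondeterministic Büchi automaton with $O(k^2)$ states can guess a bad sequence of links.

A Büchi automaton with $m$ states has an equivalent deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ colours (Piterman 2007). We obtain a parity game of exponential size with polynomially many colours, which can be solved in exponential time.

For hardness, entailment of a ground atom $a$ by a function-free Horn program is EXPTIME-complete (Dantsin et al. 2001). Let all predicates of that program be IDB predicates, and add the rule $q(X)\leftarrow a,e(X)$ with a fresh unconstrained EDB predicate $e$. Then $q$ is finite exactly when $a$ is not entailed. □

## 6 Application to ASP with Functions

Consider a program with functions but without negation or disjunction. Its *abstraction* replaces, in each rule, every subterm $f(t_1,\dots,t_m)$ by a variable $Y$. It adds a body atom $e_f(X_1,\dots,X_m,Y)$, where $X_i$ stands for $t_i$. Equal subterms receive the same variable.

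The constraints on $e_f$ are $\{1,\dots,m\}\leadsto m+1$ and $m+1>i$ for all $i\le m$. Input predicates receive $\emptyset\leadsto j$ for every position $j$.

Map each ground term to its size. This turns a derivation into a derivation of the abstraction, over a database satisfying the constraints. Over a finite signature there are finitely many terms of each size. So if all IDB predicates of the abstraction are finite, the original least model is finite on every finite input. In that case we call the program *size-finite*.

Now let $\mathcal P$ be a disjunctive program with negation and functions. We associate two programs with it.

- $\mathcal P^{\mathrm{pos}}$ contains $a\leftarrow B^+(r)$ for each rule $r$ and each head atom $a$ of $r$. Here $B^+(r)$ is the positive body.
- $\mathcal P^{\mathrm{mag}}$ contains $\mathit{magic}\_p'(\bar s)\leftarrow\mathit{magic}\_p(\bar t)$ for each rule with a head atom $p(\bar t)$ and another atom $p'(\bar s)$. The magic version of the query predicate is seeded from an input relation. These are the magic rules of Alviano et al. (2010), generated for all predicates.

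**Corollary 6.1.** *Size-finiteness is decidable. Moreover:*

*(a) Suppose $\mathcal P^{\mathrm{pos}}$ is size-finite and every variable of a rule occurs in its positive body. Then $\mathcal P$ is finitely ground on every finite input.*

*(b) Suppose $\mathcal P^{\mathrm{mag}}$ is size-finite. Then every ground query on the query predicate is finitely recursive.*

*Proof.* Decidability is Theorem 4.1. For (a), the instantiation of Calimeri et al. (2008) generates only instances whose positive bodies lie in the least model of $\mathcal P^{\mathrm{pos}}$, and there are finitely many of these. For (b), the least model of $\mathcal P^{\mathrm{mag}}$ lists the atoms relevant for the query. □

Brave and cautious reasoning are thus decidable in case (a) (Calimeri et al. 2008), and in case (b) for stratified programs (Alviano et al. 2010). When the test rejects a program, some relations satisfying the constraints make the least model of its abstraction infinite. Hence no test that is sound on the basis of these constraints accepts more programs.

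**Example 6.2.** The following program evaluates the Ackermann function bottom-up.

```
call(M,N)        :- input(M,N).
call(M,s(0))     :- call(s(M),0).
call(s(M),N)     :- call(s(M),s(N)).
call(M,K)        :- call(s(M),s(N)), ack(s(M),N,K).
ack(0,N,s(N))    :- call(0,N).
ack(s(M),0,R)    :- call(s(M),0), ack(M,s(0),R).
ack(s(M),s(N),R) :- call(s(M),s(N)), ack(s(M),N,K), ack(M,K,R).
```

In the abstraction, lexicographic induction shows that each pair of arguments has finitely many results. Each `call` atom therefore generates finitely many lexicographically smaller ones. By König's lemma the program is size-finite. Yet the size of its grounding has no primitive recursive bound in the size of the input. □

## 7 Related Work

Earlier work falls into three groups.

*1. Decidable classes of ASP with functions.* Finitely ground programs (Calimeri et al. 2008) and finitely recursive programs and queries (Baselice et al. 2009; Alviano et al. 2010) have undecidable membership. Gerlach et al. (2024) study further semantic conditions. Recognizable classes, such as argument-restricted programs (Lierler and Lifschitz 2009), rest on sufficient conditions. Argument-restricted programs increase the depth of input terms by at most a constant, so they exclude Example 6.2. On the other hand, they exploit exact differences of depth, which the constraints studied here do not express.

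*2. Infinite relations with constraints.* This is the closest work. Ramakrishnan et al. (1987) announced a decision procedure for finiteness constraints and gave a sufficient condition using monotonicity constraints. Both Sagiv and Vardi (1989) and Kifer (1998), however, treat the problem as unsettled. Sagiv and Vardi decide weak safety, which concerns each stage of the evaluation, and finiteness for monadic programs. They also show that functional dependencies make the problem undecidable. Kifer decides superfiniteness and leaves open the inference problem of Corollary 4.2. Krishnamurthy et al. (1996) develop sufficient tests, and Cohen et al. (2007) apply the model to querying software.

*3. Size-change analysis.* Termination (Lee et al. 2001; Ben-Amram 2010) and bounded termination (Ben-Amram and Vainer 2012) are decidable for transition systems with monotonicity constraints. These systems have neither finiteness constraints nor branching derivations. The idea that a decreasing argument can *anchor* a growing one appears, as a sufficient condition, in Glenstrup and Jones (2005).

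Several of our tools are borrowed. Recording a total preorder in each state is the full elaboration of Ben-Amram (2010). The game follows the approach to boundedness of Colcombet and Löding (2010) and Bojańczyk (2015). The scores in Lemma 3.8 are the standard counters for parity conditions (Bernet et al. 2002). Without strict constraints, finiteness turns out to be the boundedness of a distance in derivation trees. Once this is observed, decidability in that case can also be derived from the theory of regular cost functions. The slots, the cost of Definition 3.3 and the iteration in Theorem 4.1 are what we add to handle strict constraints.

## 8 Conclusion

We have shown that the finiteness of recursive queries under finiteness and monotonicity constraints is decidable, and that the problem left open by Sagiv and Vardi is EXPTIME-complete. For ASP with functions, this gives complete tests for the size abstractions of bottom-up grounding and top-down relevance.

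The exact complexity in the presence of strict constraints remains open. Our procedure uses a very large number of slots, while our only lower bound is EXPTIME. Reducing the number of slots is the natural next step towards an implementation.
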